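\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\cI{\mathcal{I}}

\begin{document}

\title[Osgood's condition and the comparison principle]{Osgood's Condition and the Comparison Principle for Stochastic Integro-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The comparison principle for quasilinear stochastic integro-differential equations with jumps is extended from Lipschitz coefficients to coefficients whose moduli of continuity satisfy Osgood's condition. This condition is shown to be necessary, for the noise as well as for the drift. For Wiener noise the drift may also be non-Lipschitz in the gradient, and the exact criterion is Osgood's condition for a composition of the moduli.
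\end{abstract}

\maketitle

\section{Introduction}

This paper determines the moduli of continuity under which the comparison principle of Dareiotis and Gy\"ongy \cite{DG} for quasilinear stochastic integro-differential equations holds. Let the drift $f(u,\nabla u)$ be Lipschitz in $\nabla u$ and have a one-sided modulus $\rho$ in $u$, and let the coefficients of the Wiener and jump noises have modulus $\omega$ in $u$. The theorems of \cite{DG} concern linear $\rho$ and $\omega$. We prove that comparison holds for all such equations if and only if
\begin{equation}\label{O1}
\int_0^1\frac{dr}{\rho(r)+\omega(r)}=\infty .
\end{equation}
Without jump noise we also allow $f$ to have any modulus $\mu$ in $\nabla u$. The criterion then becomes
\begin{equation}\label{O2}
\int_0^1\frac{dr}{\rho(r)+\mu(\omega(r))}=\infty .
\end{equation}
On $\bR^d$ with $d\ge3$, non-Lipschitz moduli require in addition a moment condition on the long jumps of the integral operator, when these jumps are random. We show that this condition cannot be dropped in general, and that \eqref{O2} is insufficient for jump noise if $d\ge2$. Section 2 contains the It\^o formula that we use. The results are stated in Section 3, the test function and the nonlocal estimates are prepared in Section 4, and the proofs are given in Sections 5 and 6.

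Comparison theorems for stochastic PDEs go back to \cite{Ko} and \cite{DP}. For linear and quasilinear equations in divergence form see \cite{K} and \cite{DMS}, and for recent results on backward equations with jumps and on metric measure spaces see \cite{MZ} and \cite{FSY}. There are two standard ways past the Lipschitz condition. One is to apply Bihari's inequality to the squared $L_2$-norm; see, e.g., \cite{Z}. It leads to the condition $\int_0^1 r\,\omega(r)^{-2}dr=\infty$ of Watanabe and Yamada \cite{WY}. For $\omega(r)=r|\log r|^\alpha$ near zero this means $\alpha\le1/2$, whereas \eqref{O1} admits $\alpha\le1$. The other is the $L_1$-method of Yamada and Watanabe \cite{YW}. For heat equations whose drift does not involve $\nabla u$ it gives uniqueness with the H\"older exponent $1/2$ if the noise is regular in space \cite{MPS}, while for space-time white noise the critical exponent is $3/4$; see \cite{MP,MMP,LXY}. A gradient in the drift changes this picture. By our results, the equation
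\begin{equation}\label{model}
du=(\Delta u+|\nabla u|)\,dt+\sigma_t(x,u)\,dw_t ,
\end{equation}
with one Wiener process, is pathwise unique for every nonrandom $\sigma$ of linear growth and modulus $\omega$ exactly when $\int_0^1dr/\omega(r)=\infty$. In particular, no H\"older exponent below one suffices. To our knowledge both directions of \eqref{O1} and \eqref{O2} are new.

The idea of fitting a convex test function to the modulus comes from \cite{YW}. Our function is chosen so that its dissipation just absorbs the gradient terms. For log-Lipschitz noise it behaves like $r|\log r|^{-\varepsilon}$ near zero. The treatment of the integral operators by convexity and a change of variables is adapted from \cite{DG}. Necessity rests on the following effect. A noise of amplitude $a$ which oscillates rapidly in space hardly moves the solution, but it creates a gradient of order $a$, and hence a drift of order $\mu(a)$.

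We end with notation. We work on a time interval $[0,T]$ and on a filtered probability space $(\Omega,\mathscr F,(\mathscr F_t),P)$ satisfying the usual conditions; the elementary event is never displayed. This space carries independent $\mathscr F_t$-Wiener processes $w^k$, $k\ge1$, and an adapted quasi left-continuous point process in the disjoint union of two measurable spaces $Z$ and $F$. The restrictions of its counting measure to $Z$ and $F$ are denoted by $N$ and $M$. Their compensators are $dt\,\nu(dz)$ and $dt\,\pi^{(2)}(d\zeta)$, with $\sigma$-finite $\nu$ and $\pi^{(2)}$, and $\tilde N,\tilde M$ are the compensated measures. Another $\sigma$-finite measure $\pi^{(1)}$ is given on $F$. The set $Q$ is $\bR^d$ or a bounded Lipschitz domain, and $V=H^1_0(Q)$, $H=L_2(Q)$, $V^*=H^{-1}(Q)$, with inner product $(\cdot,\cdot)$ in $H$ and duality $\langle\cdot,\cdot\rangle$. Elements of $H$ are extended by zero outside $Q$. A \emph{modulus} is a continuous concave nondecreasing function on $[0,\infty)$ which vanishes at $0$ and nowhere else. Repeated indices in the coefficients of the equations are summed, and $C$ denotes constants that may change from line to line.

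\section{It\^o's formula for weighted integral functionals}

Let $h$ be an $H$-valued c\`adl\`ag adapted process such that, in $V^*$,
\[
h_t=h_0+\int_0^tA_s\,ds+\int_0^tB^k_s\,dw^k_s+\int_0^t\!\!\int_Z\Gamma_s(z)\,\tilde N(ds,dz).
\]
Here $A,B,\Gamma$ are predictable and, almost surely,
\[
\int_0^T\Big(|h_s|_V^2+|A_s|_{V^*}^2+\sum_k|B_s^k|_H^2+\int_Z|\Gamma_s(z)|_H^2\,\nu(dz)\Big)ds<\infty .
\]
The space $Z$ may of course be replaced by $Z\cup F$. For $\eta\in C^1(\bR)$ we write
\[
R_\eta(r,a)=\eta(r+a)-\eta(r)-\eta'(r)a .
\]
The following is a weighted variant of formulas in \cite{K} and \cite{DG}.

\begin{theorem}\label{ito}
Let $\eta\in C^2(\bR)$, with $\eta(0)=\eta'(0)=0$ and $\eta''$ bounded. Let $\chi$ be bounded and Lipschitz, and set $\Phi(v)=\int_Q\chi\eta(v)\,dx$. Then almost surely, for all $t$,
\begin{align*}
\Phi(h_t)={}&\Phi(h_0)+\int_0^t\Big(\langle A_s,\chi\eta'(h_s)\rangle+\tfrac12(\chi\eta''(h_s)B^k_s,B^k_s)\Big)ds\\
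&+\int_0^t(B^k_s,\chi\eta'(h_s))\,dw^k_s+\int_0^t\!\!\int_Z(\Gamma_s,\chi\eta'(h_{s-}))\,\tilde N(ds,dz)\\
&+\int_0^t\!\!\int_Z\int_Q\chi R_\eta(h_{s-},\Gamma_s)\,dx\,N(ds,dz).
\end{align*}
\end{theorem}

\begin{proof}
Let $P_n=(1-n^{-1}\Delta)^{-1}$, with the Dirichlet Laplacian. By the spectral theorem, $P_n$ maps $V^*$ boundedly into $V$, and in each of $V,H,V^*$ it is a contraction converging strongly to the identity. Let $\Pi_l$ be orthogonal projections of finite rank in $H$, increasing to the identity. Since $\Phi$ is $C^2$ on finite dimensional subspaces, the classical It\^o formula gives the assertion for $\Pi_lP_nh$. We let first $l\to\infty$, noting that $P_nA$ is $H$-valued, and then $n\to\infty$.

If $v_n\to v$ and $e_n\to e$ in $H$, then dominated convergence along almost everywhere convergent subsequences gives
\[
\Phi(v_n)\to\Phi(v),\qquad(\chi\eta''(v_n)e_n,e_n)\to(\chi\eta''(v)e,e),
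\]
and $\chi\eta'(v_n)\to\chi\eta'(v)$ in $H$. The last convergence holds in $V$ if $v_n\to v$ in $V$. Thus the five integrands converge pointwise. They are bounded by constant multiples of
\[
|A|_{V^*}|h|_V,\quad \sum_k|B^k|_H^2,\quad |B^k|_H\sup_t|h_t|_H,\quad|\Gamma|_H\sup_t|h_t|_H,\quad|\Gamma|_H^2,
\]
where the first bound is replaced by $|P_nA|_H|h|_H$ when $l\to\infty$. Hence all the integrals converge in probability for each $t$. Both sides of the formula are c\`adl\`ag, so it holds for all $t$ simultaneously.
\end{proof}

\section{Comparison Theorems}

We combine the two equations of \cite{DG} into one:
\begin{equation}\label{eq}
\begin{split}
du_t={}&\{D_j(a^{ij}_tD_iu_t)+\cI^{(1)}_tu_t+\cI^{(2)}_tu_t+f_t(x,u_t,\nabla u_t)\}\,dt\\
&+\{\phi^{ik}_tD_iu_t+\sigma^k_t(x,u_t)\}\,dw^k_t\\
&+\int_Zg_t(x,z,u_{t-})\,\tilde N(dt,dz)+\int_FS_{t,\zeta}u_{t-}\,\tilde M(dt,d\zeta)
\end{split}
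\end{equation}
on $[0,T]\times Q$. With $c=c_t(x,\zeta)$ and $b=b_t(\zeta)$ in $\bR^d$, and with real $m=m_t(x,\zeta)$ and $\lambda=\lambda_t(x,\zeta)$, all defined for $x\in\bR^d$, the operators are
\begin{align*}
\cI^{(1)}_tu(x)&=\int_F[u(x+c)-u(x)-c\cdot\nabla u(x)]\,m\,\pi^{(1)}(d\zeta),\\
\cI^{(2)}_tu(x)&=\int_F[(\lambda u)(x+b)-(\lambda u)(x)-b\cdot\nabla(\lambda u)(x)]\,\pi^{(2)}(d\zeta),\\
S_{t,\zeta}u(x)&=(\lambda u)(x+b)-u(x).
\end{align*}
The coefficients may be random. They are jointly measurable, with the predictable $\sigma$-algebra on $\Omega\times[0,T]$. In the following assumptions $K\ge1$ is a constant, and the inequalities hold for all values of the arguments.

\begin{assumption}\label{A1}
We have $|a^{ij}|\le K$, $\sum_{i,k}|\phi^{ik}|^2\le K$ and
\[
(a^{ij}-\tfrac12\phi^{ik}\phi^{jk})p_ip_j\ge K^{-1}|p|^2,\qquad p\in\bR^d .
\]
For a predictable $\xi$ that belongs to $L_2([0,T]\times Q)$ almost surely,
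\[
|f_t(x,r,p)|^2+|\sigma_t(x,r)|_{l_2}^2+\int_Z|g_t(x,z,r)|^2\nu(dz)\le K(r^2+|p|^2)+\xi_t(x)^2 .
\]
\end{assumption}

\begin{assumption}\label{A2}
There are measurable functions $\bar c,\bar b\ge0$ on $F$, with $\int\bar c^2d\pi^{(1)}+\int\bar b^2d\pi^{(2)}\le K$, for which the following hold.

(i) $|c|\le\bar c$, and $c$ is Lipschitz in $x$ with constant $\bar c\wedge K$. For Borel $U\ge0$,
\begin{equation}\label{comp}
\int_{\bR^d}U(x+c_t(x,\zeta))\,dx\le K\int_{\bR^d}U(x)\,dx .
\end{equation}

(ii) $m$ and $\lambda$ take values in $[0,K]$ and are Lipschitz in $x$ with constant $K$. Moreover, $|b|\le\bar b$ and $|\lambda-1|\le\bar b$.
\end{assumption}

\begin{assumption}\label{A3}
The map $r\mapsto r+g_t(x,z,r)$ is nondecreasing.
\end{assumption}

\begin{assumption}\label{A4}
There are moduli $\rho,\omega,\mu$ such that
\[
|f_t(x,r,p)-f_t(x,r,p')|\le K\mu(|p-p'|)
\]
and, for $s>0$ and $\hat f=f_t(x,r+s,p)-f_t(x,r,p)$,
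\begin{gather*}
\hat f\le K\rho(s),\qquad|\sigma_t(x,r+s)-\sigma_t(x,r)|_{l_2}^2\le K\omega(s)^2,\\
\int_Z|g_t(x,z,r+s)-g_t(x,z,r)|^2\nu(dz)\le K\omega(s)^2+2s\hat f^- .
\end{gather*}
\end{assumption}

\begin{assumption}\label{A5}
At least one of the following holds:
(a) $Q$ is bounded;
(b) $c$ is nonrandom;
(c) $\int_{\bar c>1/2}\bar c^{\,d}\,d\pi^{(1)}<\infty$;
(d) $\rho(r)=\omega(r)=\mu(r)=r$.
\end{assumption}

\begin{remark}
Condition (c) is automatic if $d\le2$. The hypotheses of \cite[Theorems 3.2 and 3.4]{DG} imply all of the above, with alternative (d) and a larger $K$. Indeed, there $x\mapsto x+c$ is a diffeomorphism whose Jacobian is bounded away from zero, which gives \eqref{comp}, and the term $2s\hat f^-$ accommodates the joint monotonicity condition on $f$ and $g$. The second derivatives of $c$ and $\lambda$ required in \cite{DG} are not needed here.
\end{remark}

The integral operators are understood weakly: one multiplies by a test function and integrates in $x$ before integrating in $\zeta$. By Lemma \ref{form} below they are bounded from $V$ to $V^*$. Also $|S_{t,\zeta}u|_H\le C\bar b(\zeta)|u|_V$.

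\begin{definition}
A solution of \eqref{eq} is an $H$-valued c\`adl\`ag adapted process which almost surely belongs to $L_2([0,T];V)$ and satisfies the integrated form of \eqref{eq} in $V^*$ for all $t$.
\end{definition}

In the next two theorems $u$ solves \eqref{eq}, and $v$ solves \eqref{eq} with a drift $\bar f$ in place of $f$. Both drifts satisfy the growth condition, but Assumption \ref{A4} is required for only one of them.

\begin{theorem}\label{T1}
Let Assumptions \ref{A1} through \ref{A5} hold with $\mu(r)=r$, and assume \eqref{O1}. If $f\le\bar f$ and $u_0\le v_0$, then almost surely $u_t\le v_t$ almost everywhere in $Q$, for all $t\in[0,T]$.
\end{theorem}

\begin{theorem}\label{T2}
Let $g=0$ and $\pi^{(2)}=0$. Let Assumptions \ref{A1} through \ref{A5} hold, and assume \eqref{O2}. If $f\le\bar f$ and $u_0\le v_0$, then the conclusion of Theorem \ref{T1} holds.
\end{theorem}

In particular, solutions are pathwise unique in both settings. The converse holds for every triple of moduli, in every dimension and every domain.

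\begin{theorem}\label{T3}
Let $\rho,\omega,\mu$ be moduli for which the integral in \eqref{O2} is finite. For any $d$, $Q$ and $T$ there are nonrandom bounded Borel functions $f$ and $\sigma$, vanishing for $x$ outside a ball, such that $f_t(x,0,0)=\sigma_t(x,0)=0$,
\begin{gather*}
|f_t(x,r,p)-f_t(x,r',p')|\le\rho(|r-r'|)+\mu(|p-p'|),\\
|\sigma_t(x,r)-\sigma_t(x,r')|\le\omega(|r-r'|),
\end{gather*}
and the equation
\begin{equation}\label{heat}
du=(\Delta u+f_t(x,u,\nabla u))\,dt+\sigma_t(x,u)\,dw_t
\end{equation}
with $u_0=0$ has, besides $u=0$, a nonzero solution adapted to the Wiener process $w$. If $\int_0^1dr/\omega(r)<\infty$, the same nonuniqueness occurs for \eqref{model}, with a coefficient $\sigma$ as above.
\end{theorem}

Taking $\mu(r)=r$ shows that \eqref{O1} is necessary in Theorem \ref{T1}. The last theorem concerns the two remaining restrictions. Let $\omega_*(r)=r\log(e/r)$ for $r\le1$ and $\omega_*(r)=1$ for $r\ge1$.

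\begin{theorem}\label{T4}
In each of the following cases, although \eqref{O2} holds, there is an equation \eqref{eq} on $\bR^d$ which satisfies Assumptions \ref{A1} through \ref{A4} and has two solutions starting from zero.

(i) $d\ge2$, $\rho(r)=\omega(r)=r$, $\mu=\omega_*$, and $\pi^{(1)}=\pi^{(2)}=0$.

(ii) $d=24$, $\rho(r)=\mu(r)=r$, $\omega=\omega_*$, $g=0$ and $\pi^{(2)}=0$.
\end{theorem}

\begin{remark}
Thus Theorem \ref{T2} is false with jump noise, and Assumption \ref{A5} cannot be deleted from either comparison theorem. We do not determine the exact criteria in these two situations, and the dimension in (ii) is chosen for convenience. Nor do we study the general existence of solutions.
\end{remark}

\section{Auxiliary Facts}

Put $\chi(x)=\exp(-\sqrt{1+|x|^2})$. For $y\in\bR^d$ let $\chi_y\equiv1$ if (a) or (d) of Assumption \ref{A5} holds, and let $\chi_y=\chi(\cdot-y)$ otherwise. Then $|\nabla\chi_y|\le\chi_y$, and $\int_Q\chi_y\,dx\le C$ except possibly in case (d). Integrals in $x$ with no domain indicated are over $\bR^d$. For fixed $t$ and $\zeta$ set
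\[
\mathcal B(U,v)=\int[U(x+c)-U(x)-c\cdot\nabla U(x)]\,m\,v(x)\,dx .
\]

\begin{lemma}\label{form}
Under Assumption \ref{A2} we have $|\mathcal B(U,v)|\le C\bar c^2|U|_{H^1}|v|_{H^1}$. If $\bar c\le1/2$ and $U\in W^1_1(\bR^d)$, then
\[
|\mathcal B(U,\chi_y)|\le C\bar c^2\int\chi_y|\nabla U|\,dx .
\]
The same holds with $(b,1,\bar b)$ in place of $(c,m,\bar c)$.
\end{lemma}

\begin{proof}
For $\bar c>1/2$ the first bound follows from \eqref{comp}. Let $\bar c\le1/2$ and $\theta\in[0,1]$. Then $T_\theta x=x+\theta c$ is a bi-Lipschitz bijection of $\bR^d$. Its inverse $J_\theta$ and the Jacobian $j_\theta$ of $J_\theta$ satisfy $|J_\theta x-x|\le\bar c$ and $|j_\theta-1|\le C\bar c$. For smooth $U$, and then by density, a change of variables gives
\[
\mathcal B(U,v)=\int_0^1\!\!\int\nabla U\cdot[j_\theta\,(cmv)\circ J_\theta-cmv]\,dx\,d\theta .
\]
Both $|cm|$ and the Lipschitz constant of $cm$ are at most $C\bar c$. So the bracket is bounded by $C\bar c^2|v\circ J_\theta|+C\bar c\,|v\circ J_\theta-v|$. For $v=\chi_y$ this is at most $C\bar c^2\chi_y$. For $v\in H^1$ we use
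$|v\circ J_\theta-v|_{L_2}\le C|v-v\circ T_\theta|_{L_2}\le C\bar c\,|\nabla v|_{L_2}$.
\end{proof}

In the rest of this section and in Section 5 the hypotheses of Theorem \ref{T1} or Theorem \ref{T2} are in force. We construct the test function, leaving case (d) aside for a moment. We may assume that $\omega(r)\ge r$ and $\mu(r)\ge r$. Indeed, by concavity, adding $r$ to either modulus does not affect \eqref{O2}; in Theorem \ref{T1} we keep $\mu(r)=r$. Set
\[
\kappa=\rho+\mu\circ\omega,\qquad\Lambda=\frac{\mu\circ\omega}{\omega},\qquad\varepsilon=\frac1{2\Lambda(1)^2},\qquad q=\frac{\varepsilon\Lambda^2}{\kappa}.
\]
Here $\kappa$ is concave, $\kappa(r)\ge r$, $\Lambda\ge1$, and $\Lambda$ and $q$ are nonincreasing. For $r>0$ define
\[
\beta(r)=\exp\Big(\int_1^rq(s)\,ds\Big),\qquad\eta(r)=\int_0^r\beta(s)\,ds,
\]
and let $\beta=\eta=0$ on $(-\infty,0]$. Since $q\ge\varepsilon/\kappa$, condition \eqref{O2} gives $\beta(0+)=0$. Since $rq(r)\le1$ for $r\ge1$, we have $\beta(r)\le r$ and $\beta'(r)\le1$ for these $r$.

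In case (d) we take instead $\kappa(r)=2r$ and $q(r)=1/r$. Then $\beta(r)=r^+$ and $\eta(r)=(r^+)^2/2$.

\begin{lemma}\label{test}
For $r,s,\theta>0$ and $p\ge0$ we have
\begin{gather}
q(r)\omega(r)^2\le\kappa(r),\qquad\mu(p)\le\theta q(r)p^2+C_\theta\kappa(r),\label{t1}\\
\beta(r)\kappa(r)\le\beta(s)\kappa(s)\big(1+2e^4\eta(r)/\eta(s)\big).\label{t2}
\end{gather}
If $\mu(r)=r$, then also, for $a\ge-r$ and $\lambda\ge0$,
\begin{gather}
R_\eta(r,a)\le\min\{q(r),1/(2r)\}\,\beta(r)a^2,\label{t3}\\
|\beta(\lambda r)-\beta(r)|\le|\lambda-1|\beta(r).\label{t4}
\end{gather}
\end{lemma}

\begin{proof}
In case (d) these inequalities are immediate. Otherwise $q\omega^2=\varepsilon(\mu\circ\omega)^2/\kappa\le\kappa$. Concavity of $\mu$ and Young's inequality give
\[
\mu(p)\le\mu(\omega(r))+\Lambda(r)p\le\kappa(r)+\theta q(r)p^2+\frac{\kappa(r)}{4\theta\varepsilon}.
\]
This proves \eqref{t1}.

Put $\ell(r)=\min\{r,1/q(r)\}$. On $(0,r]$ we have $\beta\le\beta(r)$ and $\beta\le\beta'/q(r)$, so $\eta(r)\le\beta(r)\ell(r)$. On $[r/2,r]$ concavity gives $\Lambda\le2\Lambda(r)$ and $\kappa\ge\kappa(r)/2$, whence $q\le8q(r)$. Thus $\beta\ge e^{-4}\beta(r)$ on $[r-\ell(r)/2,r]$, and
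\[
\frac\kappa\ell\le\frac{\beta\kappa}\eta\le2e^4\,\frac\kappa\ell .
\]
The function $\kappa/\ell=\max\{\kappa(r)/r,\varepsilon\Lambda^2\}$ is nonincreasing. This proves \eqref{t2} for $r\ge s$. For $r\le s$ it holds because $\beta\kappa$ is increasing.

Now let $\mu(r)=r$, so that $\Lambda=1$, $\varepsilon=1/2$ and $q(r)\le1/(2r)$. A concave function with $\kappa(r)\ge r$ has $\kappa'\ge1$. Hence $(\log\beta')'=(\varepsilon-\kappa')/\kappa\le0$ almost everywhere, and $\beta$ is concave on $[0,\infty)$. This gives \eqref{t4}. Moreover, $r\beta'(r)=\varepsilon\beta(r)r/\kappa(r)$ is nondecreasing. The two monotonicity properties imply $(1-\theta)\beta'(r+\theta a)\le\beta'(r)$ for $a\ge-r$ and $0\le\theta<1$. Therefore
\[
R_\eta(r,a)=a^2\int_0^1(1-\theta)\beta'(r+\theta a)\,d\theta\le q(r)\beta(r)a^2 .\qedhere
\]
\end{proof}

For $\delta>0$ let $\alpha_\delta(r)=1\wedge(r/\delta-1)^+$. Define $\eta_\delta$ by $\eta_\delta''=\alpha_\delta\beta'$ and $\eta_\delta(0)=\eta_\delta'(0)=0$, and write $\beta_\delta=\eta_\delta'$ and $R_\delta=R_{\eta_\delta}$. Theorem \ref{ito} applies to $\eta_\delta$, and $\eta_\delta\uparrow\eta$ as $\delta\downarrow0$. We have $0\le R_\delta\le R_\eta$, the increments of $\beta_\delta$ are dominated by those of $\beta$, and
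\begin{equation}\label{err}
0\le\beta-\beta_\delta\le\beta\wedge\beta(2\delta),\qquad(1-\alpha_\delta)\beta\le\beta\wedge\beta(2\delta).
\end{equation}
The constants below do not depend on $\delta$ or $y$. For $h\in V$ and measurable $U\ge0$ put
\begin{align*}
W_{t,y}(U)&=\int_{\bar c>1/2}\int\chi_y(x)U(x+c)\,dx\,\pi^{(1)}(d\zeta),\\
\mathcal D_\zeta(h)&=\int\chi_y\beta_\delta(h)[(\lambda h)(\cdot+b)-\lambda h-b\cdot\nabla(\lambda h)]\,dx\\
&\quad+\int_Q\chi_y\big[I_{\bar b\le1/2}R_\delta(h,S_{t,\zeta}h)-I_{\bar b>1/2}\beta_\delta(h)S_{t,\zeta}h\big]dx .
\end{align*}

\begin{lemma}\label{nonlocal}
For $h\in V$ we have
\begin{equation}\label{n1}
\langle\cI^{(1)}_th,\chi_y\beta_\delta(h)\rangle\le C\int\chi_y\beta(h)|\nabla h|\,dx+KW_{t,y}(\eta(h)).
\end{equation}
If $\mu(r)=r$, then also
\begin{equation}\label{n2}
\mathcal D_\zeta(h)\le C\bar b^2\int\chi_y\beta(h)(h+|\nabla h|)\,dx .
\end{equation}
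\end{lemma}

\begin{proof}
The function $U=\eta_\delta(h)$ lies in $W^1_1$, and $|\nabla U|\le\beta(h)|\nabla h|$. Since $\eta_\delta$ is convex and $m\ge0$, we have $\mathcal B(h,\chi_y\beta_\delta(h))\le\mathcal B(U,\chi_y)$. For $\bar c\le1/2$ we apply Lemma \ref{form}. For $\bar c>1/2$ we drop the term $-U$ and use $|c|\le2\bar c^2$. Integration in $\zeta$ gives \eqref{n1}.

If $\bar b>1/2$, then
\[
\mathcal D_\zeta(h)=-\int\chi_y\beta_\delta(h)[(\lambda-1)h+b\cdot\nabla(\lambda h)]\,dx,
\]
which gives \eqref{n2}. Let $\bar b\le1/2$. As $R_\delta\ge0$, we may enlarge $Q$ to $\bR^d$ in the definition of $\mathcal D_\zeta$. With $U=\eta_\delta(\lambda h)$, the whole integrand is then $\chi_y$ times
\[
[U(\cdot+b)-U-b\cdot\nabla U]+R_\delta(h,(\lambda-1)h)+[\beta_\delta(\lambda h)-\beta_\delta(h)]\,b\cdot\nabla(\lambda h).
\]
By \eqref{t4}, $|\nabla U|\le C\beta(h)(h+|\nabla h|)$, so Lemma \ref{form} handles the first term. The other two vanish where $h\le0$. Where $h>0$ they are at most $C\bar b^2\beta(h)(h+|\nabla h|)$, by \eqref{t3} and \eqref{t4}.
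\end{proof}

\begin{lemma}\label{long}
Let $U\ge0$ be a measurable random field and $Y=\sup_yE\int\chi_yU\,dx$. Then $EW_{t,y}(U)\le CY$ for all $t$ and $y$.
\end{lemma}

\begin{proof}
We have $\pi^{(1)}(\bar c>1/2)\le4K$, so for $\chi_y\equiv1$ the claim follows from \eqref{comp}. Otherwise, covering by unit balls gives $E\int_BU\,dx\le C(1+R)^dY$ for every nonrandom ball $B$ of radius $R$. Divide $\bR^d$ into unit cubes $D$. The map $x\mapsto x+c$ sends $D$ into a nonrandom ball $B$, of radius $(1+K)\sqrt d$ in case (b) and of radius $\sqrt d+\bar c$ in case (c). By \eqref{comp}, $\int_DU(x+c)\,dx\le K\int_BU\,dx$. It remains to use $\sum_D\sup_D\chi_y\le C$ and to integrate in $\zeta$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Let $h=u-v$. Since $f\le\bar f$, the difference $f(u,\nabla u)-\bar f(v,\nabla v)$ can only increase if we replace $\bar f$ by $f$, or $f$ by $\bar f$. The argument is therefore the same whichever drift satisfies Assumption \ref{A4}, and we suppose that $f$ does. Write
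\[
\hat f=f(u,\nabla u)-f(v,\nabla u),\qquad\hat\sigma=\sigma(u)-\sigma(v),\qquad\hat g=g(u)-g(v).
\]
Let $T_0=0$, and let $T_1<T_2<\dots$ be the times of the atoms of $M$ with $\bar b>1/2$. There are finitely many of them in $[0,T]$; the remaining $T_i$ are set equal to $\infty$.

We apply Theorem \ref{ito} to $\Phi=\int_Q\chi_y\eta_\delta(\cdot)\,dx$ and compensate all jumps except those at the times $T_i$. This gives a local martingale $\mathcal M$, with no jumps at these times, such that
\[
\Phi(h_t)=\Phi(h_{T_i})+\int_{T_i}^t\mathcal A_s\,ds+\mathcal M_t-\mathcal M_{T_i},\qquad T_i\le t<T_{i+1},
\]
where
\begin{align*}
\mathcal A\le{}&\int_Q\Big(-a^{ij}D_ih\,D_j(\chi_y\beta_\delta(h))+\tfrac12\chi_y\eta_\delta''(h)|\phi^iD_ih+\hat\sigma|_{l_2}^2\Big)dx\\
&+\int_Q\chi_y\Big(\beta_\delta(h)\hat f+\int_ZR_\delta(h,\hat g)\,d\nu+K\beta_\delta(h)\mu(|\nabla h|)\Big)dx\\
&+\langle\cI^{(1)}h,\chi_y\beta_\delta(h)\rangle+\int_F\mathcal D_\zeta(h)\,d\pi^{(2)} .
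\end{align*}
By Assumption \ref{A3}, $h+\hat g\le0$ where $h\le0$, and $h+\hat g\ge0$ where $h>0$. In particular, the integrands in the first two lines vanish on $\{h\le0\}$. From now on $\alpha_\delta,\beta,\beta_\delta,q,\kappa,\rho,\omega$ are evaluated at $h>0$.

By parabolicity, Young's inequality and the first part of \eqref{t1}, the integrand in the first line is at most
\[
\chi_y\Big(-\frac1{2K}\alpha_\delta q\beta|\nabla h|^2+C\beta\kappa+C\beta|\nabla h|\Big).
\]
By Assumption \ref{A4}, \eqref{t1} and \eqref{t3},
\[
\beta_\delta\hat f+\int_ZR_\delta(h,\hat g)\,d\nu\le K\beta\rho-\beta_\delta\hat f^-+Kq\beta\omega^2+\beta\hat f^-\le C\beta\kappa+(\beta-\beta_\delta)|\hat f| .
\]
In Theorem \ref{T2} the terms with $\hat g$ and $\mathcal D_\zeta$ are absent, so \eqref{t3} and \eqref{n2} are not needed. We estimate the third line by Lemma \ref{nonlocal}. Since $h\le\kappa$ and $|\nabla h|\le\mu(|\nabla h|)$, the terms that remain to be absorbed are bounded by $C\chi_y\beta\mu(|\nabla h|)$. We split $\beta=\alpha_\delta\beta+(1-\alpha_\delta)\beta$ and apply \eqref{t1}, with small $\theta$, to the first part. Together with \eqref{err} this yields
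\begin{equation}\label{drift}
\mathcal A\le C\int_{h>0}\chi_y\beta\kappa\,dx+KW_{t,y}(\eta(h))+C\int_{h>0}\chi_y\,(\beta\wedge\beta(2\delta))\,(|\hat f|+\mu(|\nabla h|))\,dx .
\end{equation}

We argue by induction on $i$. Suppose that $h_{T_i}\le0$ on $\{T_i\le T\}$, which is true for $i=0$. Fix $n$, and let $\tau$ be the first time at which $\int_0^t(|u|_V^2+|v|_V^2+|\xi|_H^2)\,ds$ reaches $n$, with $\tau=\infty$ if there is none. Put
\[
O_t=\{T_i\le t<T_{i+1}\wedge\tau\},\qquad Y(t)=\sup_yE\,I_{O_t}\int\chi_y\eta(h_t)\,dx .
\]
The supremum may be taken over rational $y$. Thus $Y$ is measurable, and the growth of $\eta$ gives $Y\in L_1(0,T)$. The process
\[
\int_0^tI_{O_s}\mathcal A_s\,ds+\int_0^tI_{T_i<s\le T_{i+1}\wedge\tau}\,d\mathcal M_s
\]
is nonnegative and equals $\Phi(h_t)$ on $O_t$. Localization and Fatou's lemma show that $EI_{O_t}\Phi(h_t)\le E\int_0^tI_{O_s}\mathcal A_s^+\,ds$.

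We insert \eqref{drift} and let $\delta\downarrow0$. The contribution of its last term tends to zero by dominated convergence. Indeed, $\beta$ and $\mu$ grow at most linearly, and either $\chi_y$ is integrable over $Q$ or we are in case (d). By monotone convergence and Lemma \ref{long},
\begin{equation}\label{Y}
Y(t)\le C\int_0^t\Big(Y(s)+\sup_yE\,I_{O_s}\int_{h_s>0}\chi_y(\beta\kappa)(h_s)\,dx\Big)ds .
\end{equation}

Let $\Theta=(\beta\kappa)\circ\eta^{-1}$ on $[0,\infty)$. This function is continuous and increasing, and $\Theta(r)\ge r$ because $\eta(r)\le r\beta(r)$. If $\int_Q\chi_y\,dx\le C$, then \eqref{t2} bounds the supremum in \eqref{Y} by $C(\beta\kappa)(r)(1+Y(s)/\eta(r))$, for every $r>0$. The choice $r=1$ shows that $Y$ is bounded. The choice $\eta(r)=Y(s)$, or $r\downarrow0$ if $Y(s)=0$, gives
\[
Y(t)\le C\int_0^t\Theta(Y(s))\,ds .
\]
In case (d) both conclusions follow directly from $\beta\kappa=4\eta$. Finally,
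\[
\int_0^{\eta(1)}\frac{dr}{\Theta(r)}=\int_0^1\frac{dr}{\kappa(r)}=\infty,
\]
so $Y=0$ by Osgood's lemma.

Letting $n\to\infty$ and using right continuity, we obtain $h_t\le0$ on $[T_i,T_{i+1})\cap[0,T]$, almost surely. If $t=T_{i+1}\le T$, then $h_t=(\lambda h_{t-})(\cdot+b)\le0$. This completes the induction and the proof.\qed

\section{Proof of Theorems \ref{T3} and \ref{T4}}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: the coefficients.} We may assume that $Q$ contains a ball $B=\{|x|\le R\}$ with $R\le1$. The function $\varphi=((R^2-|x|^2)^+)^3$ is $C^2$, takes values in $[0,1]$, and satisfies $x_1D_1\varphi\le0$. Since $\Delta\varphi\ge0$ near $\partial B$, we have $\Delta\varphi\ge-C_0\varphi$ for some $C_0>0$. Let $c_0=E(1\wedge|G|)$, where $G$ is centered Gaussian with variance $1/2$. With $\kappa=\rho+\mu\circ\omega$, set
\[
r_n=2^{-n},\qquad a_n=\omega(r_n),\qquad\tau_n=\frac{8\pi r_n}{c_0\kappa(r_n)},\qquad t_n=\sum_{i\ge n}\tau_i .
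\]
The series converges, because $r_n/\kappa(r_n)\le2\int_{r_{n+1}}^{r_n}dr/\kappa(r)$. Fix $n_0$ with $t_{n_0}\le T$ and $\exp(-C_0t_{n_0})\ge1/2$. For $n\ge n_0$ and $t\in(t_{n+1},t_n]$ define
\begin{align*}
\sigma_t(x,r)&=\frac{a_n}{r_n}\,(r^+\wedge r_n\varphi(x))\cos(k_nx_1),\\
f_t(x,r,p)&=\frac{\rho(r_n)}{r_n}\,(r^+\wedge r_n\varphi(x))+\frac{\mu(a_n)}{a_n}\,(|p|\wedge a_n\varphi(x)),
\end{align*}
and let $f=\sigma=0$ at all other times. The frequencies $k_n$ will be chosen later. Concavity gives $(s\wedge r_n)\,\omega(r_n)/r_n\le\omega(s)$, and similarly for $\rho$ and $\mu$. So $f$ and $\sigma$ have the required moduli.

On $[t_{n+1},T]$ the coefficients are Lipschitz in $(r,p)$, uniformly in all the frequencies. By the classical theory \cite{KR}, on this interval \eqref{heat} has a unique solution for each square integrable initial value. The solution depends continuously on that value in the norm $(E\sup_t|u_t|_H^2+E\int|u_t|_V^2dt)^{1/2}$. Let $u^n$ be the solution with $u^n_{t_{n+1}}=2r_n\varphi$.

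We also need a one-sided estimate. Suppose that on an interval $[s,t]\subset[t_{n+1},T]$ the process $u$ solves \eqref{heat} and
\begin{equation}\label{sub}
d\underline u=(\Delta\underline u+f(\underline u,\nabla\underline u)+e-e')\,dt+(\sigma(\underline u)+e'')\,dw,\qquad e'\ge0,
\end{equation}
with square integrable $e$ in $V^*$ and $e',e''$ in $H$. It\^o's formula for the squared norm of the positive part (\cite{K}, \cite[Theorem 2.1]{DG}) is the formula of Theorem \ref{ito} with $\chi=1$, $\eta(r)=(r^+)^2$ and $\eta''=2I_{r>0}$. Applying it to $\underline u-u$ and using Young's and Gronwall's inequalities, we get
\begin{equation}\label{stab}
E|(\underline u_t-u_t)^+|_H^2\le C_n^2\,E\Big(|(\underline u_s-u_s)^+|_H^2+\int_s^t(|e|_{V^*}^2+|e''|_H^2)\,dt'\Big).
\end{equation}
The constant $C_n\ge1$ is independent of the frequencies.

\emph{Step 2: doubling.} We claim that, for fixed $n$,
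\begin{equation}\label{double}
E|(4r_n\varphi-u^n_{t_n})^+|_H^2\to0\qquad\text{as }k_n\to\infty .
\end{equation}
Drop the index $n$ and shift time so that the interval is $[0,\tau]$. Let
\[
X_t=\int_0^te^{-k^2(t-s)}dw_s,\qquad\gamma_t=1\wedge|kX_t| .
\]
Then $EX_t^2\le1/(2k^2)$. Define $y$ by $y'=-C_0y+\rho(r)+\mu(a)\gamma/\pi$ and $y_0=2r$, so that $y\ge r$, and put
\[
\underline u=y\varphi+aX\varphi\cos(kx_1).
\]
A computation gives $d\underline u=(\Delta\underline u+G_1+G_2)\,dt+a\varphi\cos(kx_1)\,dw$, where
\begin{align*}
G_1&=y'\varphi-y\Delta\varphi\le(\rho(r)+\mu(a)\gamma/\pi)\varphi,\\
G_2&=aX\big(2k\sin(kx_1)D_1\varphi-\cos(kx_1)\Delta\varphi\big).
\end{align*}
Integration by parts in $x_1$ shows that $|G_2|_{V^*}\le C|X|$, with $C$ independent of $k$. Since $\underline u\ge r\varphi-a|X|\varphi$, we have $|\underline u^+\wedge r\varphi-r\varphi|\le a|X|\varphi$. In particular,
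\[
|\sigma(\underline u)-a\varphi\cos(kx_1)|_H\le C|X| .
\]
Next, $x_1D_1\varphi\le0$ implies
\[
-\operatorname{sign}(x_1)D_1\underline u\ge a\varphi\,kX\sin(k|x_1|)-a|X||D_1\varphi| .
\]
Consequently,
\[
f(\underline u,\nabla\underline u)\ge\rho(r)\varphi+\mu(a)\gamma\varphi\,\big(\operatorname{sign}(X)\sin(k|x_1|)\big)^+-C|X|I_B .
\]
The two nonrandom functions $\varphi\,(\pm\sin(k|x_1|))^+$ converge to $\varphi/\pi$ weakly in $L_2(B)$, and hence strongly in $V^*$. Thus $\underline u$ satisfies \eqref{sub} with $E\int_0^\tau(|e|_{V^*}^2+|e''|_H^2)\,dt\to0$.

The process $kX_t$ has the law of an Ornstein--Uhlenbeck process at time $k^2t$, with invariant law that of $G$. By the ergodic theorem, $\int_0^\tau\gamma_t\,dt\to c_0\tau$ in $L_2(\Omega)$. Therefore
\[
y_\tau\ge\frac12\Big(\tau\rho(r)+\frac{\mu(a)}\pi\int_0^\tau\gamma_t\,dt\Big)\longrightarrow\frac\tau2\Big(\rho(r)+\frac{c_0\mu(a)}\pi\Big)\ge4r .
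\]
Since $\underline u_0=2r\varphi$, estimate \eqref{stab} now gives \eqref{double}.

\emph{Step 3: the limit.} Write $\|\cdot\|$ for the norm in $L_2(\Omega\times Q)$. Choose $k_n$ so that $\|(4r_n\varphi-u^n_{t_n})^+\|\le r_n|\varphi|_H/C_n$. For $n>n_0$ we have $u^{n-1}_{t_n}=4r_n\varphi$, so \eqref{stab} yields
\begin{equation}\label{sum}
\|(u^{n-1}_t-u^n_t)^+\|\le r_n|\varphi|_H,\qquad t\ge t_n .
\end{equation}
As $f$ and $\sigma$ are bounded and supported in $B$, the energy estimate gives
\begin{equation}\label{en}
E\sup_{t_{n+1}\le s\le t}|u^n_s|_H^2+E\int_{t_{n+1}}^t|u^n_s|_V^2\,ds\le C(r_n^2+t),
\end{equation}
with $C$ independent of $n$. For $t=t_j$, the sequence $u^n_t+\sum_{j<i\le n}(u^{i-1}_t-u^i_t)^+$, $n\ge j$, is increasing and bounded in $L_2(\Omega\times Q)$. It therefore converges, and by \eqref{sum} so does $u^n_{t_j}$. By continuous dependence, $u^n$ converges on every $[t_j,T]$ to a solution $u$ of \eqref{heat}. The bound \eqref{en} passes to the limit, and shows that $u$ is a solution on $[0,T]$ with $u_0=0$. Finally,
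\[
\|(4r_{n_0}\varphi-u_{t_{n_0}})^+\|\le\sum_{n\ge n_0}r_n|\varphi|_H=2r_{n_0}|\varphi|_H,
\]
so $u\ne0$.

For \eqref{model} we run the same proof with $\rho=0$, $\mu(r)=r$ and $f=|p|$. Step 2 uses only the lower bound $f\ge|p|\wedge a_n\varphi$, and \eqref{stab} and \eqref{en} remain valid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} (i)]
In this proof $\|x\|=\max_i|x_i|$, $A=d+2$, and $C_1>0$ is given by $\cosh C_1=2d+2$. Let $r_n=2^{-n}$, $\tau_n=n^{-5/4}$ and $t_n=\sum_{i\ge n}\tau_i$ for $n\ge n_0$, with $n_0$ large. Consider
\[
\vartheta_n(t,x)=2+e^{-n^2t}\Big(2d-\sum_i\cosh(nx_i)\Big),\qquad0\le t\le\tau_n .
\]
We have $(\partial_t-\Delta)\vartheta_n=2n^2e^{-n^2t}\sum_i(\cosh(nx_i)-1)$. Since $\cosh-1\le|\sinh|$, it follows that
\[
(\partial_t-\Delta)\vartheta_n\le\min\{2\sqrt d\,n|\nabla\vartheta_n|,\,2An^2\}\quad\text{on }\{\vartheta_n>0\}.
\]
This set lies in $\{\|x\|\le1\}$. Also $\vartheta_n(0,x)\le AI_{\|x\|\le C_1/n}$, and
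\begin{equation}\label{front}
\vartheta_n(t,x)\ge1\quad\text{if }\|x\|\le\max\{1/n,\;nt-(\log d)/n\}.
\end{equation}
For $t\in(t_{n+1},t_n]$ let
\[
f^0_t(x,p)=I_{\|x\|\le3}\min\{2\sqrt d\,n|p|,\,n^3r_n\},
\]
and let $f^0=0$ at other times. Since $\omega_*(n^2r_n)\ge n^3r_n/C$, the function $f^0$ has modulus $C\omega_*$ in $p$.

Suppose that $u\ge0$ solves $\partial_tu=\Delta u+f^0(\nabla u)$ on $[s,t_n]\subset[t_{n+1},t_n]$, apart from finitely many nonnegative jumps. Let $\|z\|\le2$ and $0<\alpha\le2Ar_n$. Then
\begin{equation}\label{spread}
u_s\ge\alpha A\text{ on }\{\|x-z\|\le C_1/n\}\quad\Longrightarrow\quad u_t\ge\alpha\vartheta_n(t-s,\cdot-z),\quad s\le t\le t_n .
\end{equation}
Indeed, for $n\ge4A^2$ the function on the right is a subsolution wherever it is positive. It suffices to test with the positive part of its difference with $u$ and to apply Gronwall's lemma.

Let $Z=\{(n,z):n\ge n_0,\ \|z\|\le1\}$, let $\nu=n^d\,dz$ on the $n$th component, and let $N$ be Poisson. An atom $(s,(n,z))$ with $s\in(t_{n+1},t_n]$ will be called an $n$-mark. Let $\Omega_n$ be the event that every $x$ with $\|x\|\le1+2C_1/(n-1)$ satisfies $\|x-z\|\le n\tau_n/4$ for some $n$-mark in the first half of $(t_{n+1},t_n]$. Dividing $[-1,1]^d$ into cubes of side between $n\tau_n/16$ and $n\tau_n/8$, we find
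\[
P(\Omega_n^c)\le Cn^{d/4}\exp(-n^d(n\tau_n)^d\tau_n/C)=Cn^{d/4}\exp(-n^{(3d-5)/4}/C).
\]
This is summable for $d\ge2$. Hence the events $\Omega^n=\bigcap_{i\ge n}\Omega_i\in\mathscr F_{t_n}$ satisfy $P(\Omega^n)\to1$. Define
\[
g_t(x,(n,z),r)=2A^2I_{\Omega^{n+1}}I_{(t_{n+1},t_n]}(t)\,I_{\|x-z\|\le C_1/n}\,(r^+\wedge r_n),\qquad f=f^0+\int_Zg\,d\nu .
\]
For fixed $t$ and $x$, the support of $g$ has $\nu$-measure at most $(2C_1)^d$. So the equation $du=(\Delta u+f)\,dt+\int_Zg\,\tilde N(dt,dz)$ satisfies the assumptions, and zero is a solution.

To construct another one, let $u^j$ vanish up to time $t_{j+1}$. Afterwards let it solve $\partial_tu=\Delta u+f^0(\nabla u)$, with the jump $2A^2r_nI_{\Omega^{n+1}}I_{\|x-z\|\le C_1/n}$ at each $n$-mark. These processes are adapted and nonnegative, and they increase with $j$ by deterministic comparison. The sum $\Sigma_t$ of the $H$-norms of all prescribed jumps up to time $t$ has finite mean. The energy inequality gives, pathwise,
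\[
\sup_{s\le t}|u^j_s|_H^2+\int_0^t|u^j_s|_V^2\,ds\le C(t+\Sigma_t)^2 .
\]
By continuous dependence on each $[t_i,T]$, the limit $u$ solves the same problem with all the jumps, and $u_0=0$.

On $\Omega^n$, apply \eqref{spread} with $\alpha=2Ar_n$ at the $n$-marks. By \eqref{front}, $u_{t_n}\ge Ar_{n-1}$ on $\{\|x\|\le1+2C_1/(n-1)\}$. In particular $u\ne0$. For $n>n_0$, apply \eqref{spread} again, on $[t_n,t_{n-1}]$ and with $\alpha=r_{n-1}$. It gives $u_t\ge r_{n-1}$ on $\{\|x\|\le1+C_1/(n-1)\}$ throughout this interval. Thus every prescribed jump equals $g_t(\cdot,u_{t-})$. The compensator cancels the term $\int_Zg\,d\nu$ in $f$, and so $u$ solves the equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} (ii)]
Let $L_n=\exp(2^n)$, so that $L_{n+1}=L_n^2$. We consider $n\ge n_0$, where $4\cdot2^{-n_0}\le T$. For $j\in J_n=\{j\in\mathbb Z^d:|j|\le L_n\}$ put $\chi_{nj}(x)=\chi(x/L_n-j)$, with $\chi$ as in Section 4. For $L\ge2$ we have
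$\sum_{|j|\le L}e^{-|z-j|}\le Ce^{-(|z|-L)^+/2}\le Ce^{1-|z|/L}$. Hence
\begin{equation}\label{bumps}
\sum_{j\in J_n}\chi_{nj}(x)\le C\chi(x/L_{n+1})\le C .
\end{equation}

Index the Wiener processes by the pairs $(n,j)$. Let $X^{nj}$ vanish up to time $2\cdot2^{-n}$, and then increase linearly to $L_n^{-36}$ at time $3\cdot2^{-n}$. After that let it follow $dX=13\cdot2^nX\,dw^{nj}$, stopped at time $4\cdot2^{-n}$ or on reaching $L_n^{-13}$. Under the change of measure given by this exponential martingale, $\log X$ has drift $(13\cdot2^n)^2/2$. It then covers the distance $23\cdot2^n$ within time $2^{-n}$ with probability at least $1/2$. So under $P$ the level $L_n^{-13}$ is reached with probability at least $L_n^{-23}/2$.

Let $\Omega_n$ be the event that this happens for some $j\in J_n$. Since $d=24$, independence gives $P(\Omega_n^c)\le\exp(-L_n/C)$. Thus $\Omega^n=\bigcap_{i\ge n}\Omega_i$ satisfies $P(\Omega^n)\to1$, and $\Omega^{n+1}\in\mathscr F_{2\cdot2^{-n}}$. Set
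\[
u_t=\sum_{n\ge n_0}I_{\Omega^{n+1}}\sum_{j\in J_n}X^{nj}_t\chi_{nj}.
\]
Doob's inequality gives $E\sup_t|X^{nj}_t|^2\le4L_n^{-13}L_n^{-36}$. By \eqref{bumps},
\[
E\sup_t\Big|\sum_jX^{nj}_t\chi_{nj}\Big|_H^2\le CL_n^{d}\sum_jE\sup_t|X_t^{nj}|^2\le CL_n^{-1}.
\]
Hence $u$ is a nonzero continuous adapted process in $H$ with $u_0=0$. The series also converges uniformly with two derivatives in $x$, and $|\nabla u|\le u$, $|\Delta u|\le Cu$.

Write $du=\Psi\,dt+\sum_{n,j}G^{nj}dw^{nj}$. The drift is
\[
\Psi=I_{\Omega^{n+1}}2^nL_n^{-36}\sum_j\chi_{nj}\quad\text{for }t\in(2\cdot2^{-n},3\cdot2^{-n}],
\]
and it vanishes at other times. It is bounded in $H$ by \eqref{bumps}. By the It\^o isometry, $E\int_0^T\sum_{n,j}|G^{nj}|_H^2\,dt\le C\sum_nL_n^{-1}$. At any time only one $n$ contributes to $G$, and $13\cdot2^nX\le\omega_*(X)$ for $0\le X\le L_n^{-13}$. Jensen's inequality and \eqref{bumps} therefore give $|G|_{l_2}\le C\omega_*(u)$. With the convention $0/0=0$, the coefficient
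\[
\sigma_t(x,r)=G_t(x)\,(r^+\wedge u_t(x))/u_t(x)
\]
has modulus $C\omega_*$, and satisfies $|\sigma|_{l_2}\le|G|_{l_2}$ and $\sigma(u)=G$.

It remains to produce the drift. Let $F=\{n:n\ge n_0\}$, $\pi^{(1)}(\{n\})=L_n^{-9}$ and $\bar c(n)=L_n^4$, so that $\int\bar c^2d\pi^{(1)}<\infty$. On $\Omega^{n+1}$ let $j^*$ be the first index in $J_{n+1}$, in some fixed order, for which $X^{n+1,j}$ has reached $L_{n+1}^{-13}$. On this event, for $t\in(2\cdot2^{-n},3\cdot2^{-n}]$, put
\[
c_t(n)=L_{n+1}j^*,\qquad m_t(x,n)=\frac{L_n^9\Psi_t(x)}{u_t(x+c_t(n))},
\]
and let $c=0$, $m=0$ otherwise. We have $u_t(x+c_t(n))\ge L_n^{-26}\chi(x/L_{n+1})$. So \eqref{bumps} gives $m\le C2^nL_n^{-1}\le C$, and also $|\nabla m|\le2m$. Thus Assumption \ref{A2} holds. Moreover, at these times
\[
\cI^{(1)}u=\Psi-L_n^{-9}m\,(u+c\cdot\nabla u),
\]
so that $|\Psi-\Delta u-\cI^{(1)}u|\le Cu$ at all times. The function
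\[
f_t(x,r)=r\,(\Psi-\Delta u-\cI^{(1)}u)/u
\]
is therefore linear in $r$ with a bounded coefficient. Both $u$ and $0$ solve
$du=(\Delta u+\cI^{(1)}u+f(u))\,dt+\sum_{n,j}\sigma^{nj}(u)\,dw^{nj}$.
\end{proof}

\end{document}
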